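# A short explicit construction of a low-discrepancy sequence with Poissonian pair correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porath proved that some sequence in $[0,1)$ has both star discrepancy $O((\log N)/N)$ and Poissonian pair correlation. Her proof, and a second one by Tan, Zhang and Zhou, are probabilistic. We give a short elementary proof: a suitable list of the fractions with denominators $2^a3^{j^2}$ has both properties.

## 1. Introduction

For a finite list $X=(x_1,\dots,x_N)$ in $[0,1)$, write $|X|=N$ and

$$
\Delta(X)=\sup_{0\le t\le1}\bigl|\#\{n:x_n<t\}-Nt\bigr|,\qquad
C(X,\delta)=\#\{(m,n):m\ne n,\ \|x_m-x_n\|\le\delta\},
$$

where $\|\cdot\|$ is the distance to the nearest integer. If $X$ consists of the first $N$ terms of a sequence, then its star discrepancy and pair correlation statistic are

$$
D_N^*=\frac{\Delta(X)}{N},\qquad R_N(s)=\frac{C(X,s/N)}{N}.
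$$

The sequence has *low discrepancy* if $ND_N^*=O(\log N)$, which is the best possible order by Schmidt [5]. It has *Poissonian pair correlation* if $R_N(s)\to2s$ for every $s>0$.

**Previous results.** The classical low-discrepancy sequences of Kronecker and van der Corput do not have Poissonian pair correlation [2]. In 2022 Hauke-Treuer asked whether the two properties are compatible (see [4]). I know of two proofs that they are.

- Porath [4] gave the first. She perturbs the van der Corput sequence at random, rounds to finer dyadic grids, and uses later terms to restore the displaced points. The pair correlation is obtained from two comparison arguments, mean and variance estimates, and the Borel–Cantelli lemma.
- Tan, Zhang and Zhou [6, Theorem 1.1] use nested random samples in dyadic cells, ordered by mechanical words on a binary tree. They apply conditional estimates, McDiarmid's inequality and Borel–Cantelli. They obtain $ND_N^*\le\frac52\log_2N$, and they select a deterministic realization by the method of conditional expectations.

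**What is new.** We prove Porath's theorem by a direct count, for an explicit sequence and with a rate of convergence.

**Theorem 1.** *The sequence of rational numbers defined in Section 3 satisfies*

$$
ND_N^*\le\log_2N+O\bigl(\sqrt{\log N}\bigr),\qquad
R_N(s)=2s+O\Bigl(\frac{1+s}{\sqrt{\log N}}\Bigr)
$$

*for all $N\ge2$ and $0<s<N/2$, with absolute implied constants. In particular, it has low discrepancy and Poissonian pair correlation.*

The whole proof is in Sections 2 and 3. It uses no probability, no Fourier analysis and no quoted result beyond Bézout's identity. Section 4, which is not needed for Theorem 1, shows that the same method can achieve $\limsup ND_N^*/\log N<0.2223$.

The idea is to keep a slowly growing number of equally spaced grids of comparable sizes, and to double them *one at a time* by inserting midpoints. Each complete grid contributes at most $1$ to $\Delta$, so only the grid being filled in costs a logarithm. The differences between two grids are exactly equidistributed on a finer grid, and this gives the pair correlation.

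The ordering in Lemma 2 is van der Corput's [7]. The use of grids with small common divisors is in the spirit of Xiong and Zaharescu [8], who showed that the fractions with prime denominators have Poissonian pair correlation.

## 2. Two lemmas

A *progression* is a set $(\theta+h\mathbb Z)\cap[0,1)$ with $h>0$. If $h=1/q$ for a positive integer $q$, we call it a *grid of size $q$*. Put $G_q=\{0,\frac1q,\dots,\frac{q-1}q\}$. Note that $\Delta$ and $C$ do not depend on the order of a list, and that $\Delta$ is subadditive under concatenation.

The *halving order* of a progression $P$ is defined recursively. If $|P|\le1$, there is nothing to choose. Otherwise, the first, third, fifth, … points of $P$ from the left form a progression $P'$, and the remaining points form a progression $P''$. List $P'$ and then $P''$, each in its halving order.

**Lemma 2.** *Every progression $P$ has $\Delta(P)\le1$. If $|P|\le2^k$ for an integer $k\ge0$, then every initial segment $S$ of its halving order has $\Delta(S)\le k+1$.*

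*Proof.* Write $P=(uh+h\mathbb Z)\cap[0,1)$ with $0\le u<1$. For $0\le t\le1$,

$$
|P\cap[0,t)|=\lceil t/h-u\rceil=t/h+e(t),\qquad e(t)\in[-u,1-u].
$$

Hence $|P\cap[0,t)|-t|P|=e(t)-te(1)$. The interval $[-u,1-u]$ contains $0$ and $e(1)$, so it also contains $te(1)$. As it has length $1$, we get $\Delta(P)\le1$.

The second claim follows by induction on $k$, the case $|P|\le1$ being clear. Both $P'$ and $P''$ have at most $2^{k-1}$ points. The list $S$ is either an initial segment of $P'$, or all of $P'$ followed by an initial segment of $P''$. In both cases $\Delta(S)\le1+k$. ∎

**Lemma 3.** *Let $X$ be a concatenation of grids of sizes $q_0,\dots,q_{K-1}\le T$. For $0<\delta<1/2$,*

$$
\bigl|C(X,\delta)-2\delta|X|^2\bigr|\le2\delta T|X|+\sum_{i\ne j}\gcd(q_i,q_j).
$$

*Proof.* Let $i\ne j$, and put $d=\gcd(q_i,q_j)$ and $\ell=q_iq_j/d$. By Bézout's identity, subtraction modulo $1$ is a surjective group homomorphism $G_{q_i}\times G_{q_j}\to G_\ell$. So the differences between the $i$th and $j$th grids run through a grid of size $\ell$, taking each value $d$ times. The number of points of that grid in the arc $[-\delta,\delta]$ is within $1$ of $2\delta\ell$. The contribution of the pair $(i,j)$ to $C(X,\delta)$ is therefore within $d$ of $2\delta q_iq_j$.

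The pairs inside the $i$th grid contribute $2q_i\lfloor\delta q_i\rfloor$, which lies between $0$ and $2\delta q_i^2$. Now sum, using $\sum_{i,j}q_iq_j=|X|^2$ and $\sum_iq_i^2\le T|X|$. ∎

## 3. Proof of Theorem 1

**The sequence.** Go through the integers $q=2^a3^{j^2}$, with $a,j\ge0$, in increasing order:

$$
q=1,2,3,4,6,8,12,16,24,32,48,64,81,96,\dots
$$

For each $q$, write down the block

$$
B_q=\begin{cases}G_q&\text{if $q$ is odd},\\ G_q\setminus G_{q/2}&\text{if $q$ is even},\end{cases}
$$

in its halving order. Each block is a grid, of size $q$ or $q/2$. The resulting sequence $(x_n)$ begins

$$
0;\quad \tfrac12;\quad 0,\tfrac23,\tfrac13;\quad \tfrac14,\tfrac34;\quad \tfrac16,\tfrac56,\tfrac36;\quad \tfrac18,\tfrac58,\tfrac38,\tfrac78;\quad\dots
$$

**Complete blocks.** For an integer $T\ge1$, let $X_T$ be the initial segment formed by all blocks with $q\le T$. There are $K(T)=1+\lfloor\sqrt{\log_3T}\rfloor$ values of $j$ with $3^{j^2}\le T$. For each of them, let $q_j=2^{a_j}3^{j^2}$ be the largest number of this form that is at most $T$. The blocks with $q=3^{j^2},\,2\cdot3^{j^2},\,4\cdot3^{j^2},\dots,q_j$ partition $G_{q_j}$. Thus, up to order,

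$$
X_T\text{ is a concatenation of }K(T)\text{ grids, of sizes }q_j\in(T/2,T].\tag{1}
$$

For $i<j$ we have $\gcd(q_i,q_j)\le q_j3^{i^2-j^2}\le3^{1-2j}T$. Since $2\sum_{j\ge1}j\,3^{1-2j}=27/32<1$, Lemma 3 gives

$$
\bigl|C(X_T,\delta)-2\delta|X_T|^2\bigr|\le2\delta T|X_T|+T\qquad(0<\delta<1/2).\tag{2}
$$

Now let $N\ge2$, put $X=(x_1,\dots,x_N)$, and let $B_q$ be the block in which the $N$th term is written. Then $q\ge2$ and $|X_{q-1}|<N\le|X_q|$. By (1), both of these lengths have order of magnitude $q\sqrt{\log q}$, and hence so does $N$. Therefore

$$
q=O\bigl(N/\sqrt{\log N}\bigr).\tag{3}
$$

**Discrepancy.** The list $X$ is $X_{q-1}$ followed by an initial segment of $B_q$. By (1), Lemma 2 and (3),

$$
ND_N^*\le K(q-1)+\lceil\log_2q\rceil+1\le\log_2N+O\bigl(\sqrt{\log N}\bigr).
$$

**Pair correlation.** Put $\delta=s/N$. Adding points cannot decrease $C$, so

$$
C(X_{q-1},\delta)\le C(X,\delta)\le C(X_q,\delta).
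$$

Both $|X_{q-1}|$ and $|X_q|$ are within $q$ of $N$, and $q=O(N)$. By (2), both outer terms therefore equal $2\delta N^2+O(\delta qN+q)$. Dividing by $N$ gives

$$
R_N(s)=2s+O\bigl((1+s)\,q/N\bigr).\tag{4}
$$

Together with (3), this proves Theorem 1. ∎

## 4. Two complements

**Distinct terms.** The sequence above repeats some values, which the definitions allow. To avoid this, translate each block $B_q$ with $q=2^a3^{j^2}$ by $j\sqrt2$ modulo $1$ before ordering it. All terms are then distinct. Translates of grids are grids, so the proof is unchanged.

**A smaller constant.** The halving order can be replaced by better orderings.

**Theorem 4.** *Let $b\ge2$ be an integer, and let $(v_n)$ be a sequence in $[0,1)$ whose first $b^a$ terms form a grid of size $b^a$ for every $a\ge0$. Put $E(N)=\max_{n\le N}\Delta(v_1,\dots,v_n)$. Then there is a sequence with Poissonian pair correlation and*

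$$
ND_N^*\le E(N)+O_b\bigl(\sqrt{\log N}\bigr)\qquad(N\ge2).
$$

*Proof.* For $j\ge0$ put $m_j=(b+1)^{j^2}$. Form a sequence $V_j$ by replacing each $v_n$ with the $m_j$ points $(v_n+r)/m_j$, $0\le r<m_j$. For every $a$, the first $b^am_j$ terms of $V_j$ form a grid.

Let $t=(r+\tau)/m_j$ with $0\le r<m_j$ an integer and $0\le\tau<1$. Among the first $nm_j$ terms of $V_j$, exactly $rn+\#\{i\le n:v_i<\tau\}$ lie below $t$. Subtracting $nm_jt=rn+n\tau$ shows that these terms have the same $\Delta$ as $(v_1,\dots,v_n)$. Hence every initial segment of $V_j$ of length at most $N$ has $\Delta\le E(N)+m_j$.

Go through the integers $q=b^am_j$ with $j\ge0$ and $a\ge m_j^2$ in increasing order. They are distinct because $b$ and $b+1$ are coprime. At step $q$, append in order those of the first $q$ terms of $V_j$ that have not yet been taken from $V_j$.

Let $X_T$ be the list after all steps $q\le T$. Up to order, it consists of $K'(T)$ grids of sizes $q_j=b^{a_j}m_j\in(T/b,T]$, where

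$$
K'(T)=\#\{j\ge0:b^{m_j^2}m_j\le T\}\longrightarrow\infty\qquad(T\to\infty).
$$

For $i<j$ we again have $\gcd(q_i,q_j)\le q_jm_i/m_j\le3^{1-2j}T$, so (2) holds.

Suppose that the $N$th term, with $N>b$, is appended at step $q=b^am_j$. Then $N>|X_{q-1}|\ge K'(q-1)(q-1)/b$, so $q=o(N)$. This step appends at most $q$ terms, so (4) follows exactly as before, with a constant depending on $b$. Thus the pair correlation is Poissonian.

Finally, the first $N$ terms consist of an initial segment of $V_j$ and at most $K'(q)$ grids. So $ND_N^*\le E(N)+m_j+K'(q)$, and both $m_j$ and $K'(q)$ are at most $\sqrt{\log_bq}$. ∎

Theorem 4 applies to Faure's generalized van der Corput sequences [1] with values in $[0,1)$. These are given by $v_n=\sum_{i\ge0}\sigma_i(e_i)b^{-i-1}$, where $n-1=\sum_ie_ib^i$ in base $b$ and each $\sigma_i$ permutes $\{0,\dots,b-1\}$. Their first $b^a$ terms form a translate of $G_{b^a}$. Ostromoukhov [3] constructed such a sequence in base $60$ with

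$$
\limsup_{N\to\infty}\frac{ND_N^*}{\log N}=\frac{32209}{35400\log60}<0.2223.
$$

Hence some sequence with Poissonian pair correlation also has $\limsup ND_N^*/\log N<0.2223$. For comparison, the constant in [6, Theorem 1.1] is $5/(2\log2)\approx3.61$.
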